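\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}

\newtheorem*{theorem*}{Theorem}
\newtheorem*{proposition*}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{remark*}{Remark}

\newcommand{\sss}{S^2\!\times\!S^2}
\newcommand{\sts}{S^2\widetilde\times S^2}
\newcommand{\cs}{\,\#\,}
\newcommand{\del}{\partial}

\begin{document}

\title{Isotopy after one stabilization \\ by compressing surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The theorem of Auckly, Kim, Melvin, Ruberman and Schwartz on isotopy of surfaces in a once-stabilized $4$-manifold is given a short proof that does not assume the $4$-dimensional light bulb theorem.
\end{abstract}

\maketitle

\parskip 3pt

\section{Introduction}

By a theorem of Auckly, Kim, Melvin, Ruberman and Schwartz \cite{akmrs}, two surfaces of equal genus representing a class $\alpha$ in a simply-connected $4$-manifold $X$, each with simply-connected complement, become smoothly isotopic when $X$ is summed with one $S^2$-bundle over $S^2$. The bundle is the twisted one $\sts$ if $\alpha$ is {\it characteristic}, meaning that $x\cdot\alpha\equiv x\cdot x \pmod 2$ for all $x\in H_2(X)$. It is $\sss$ otherwise, in which case $\alpha$ is called {\it ordinary}. Explicit families needing exactly one stabilization had appeared earlier in \cite{akmr}.

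The proof in \cite{akmrs} has two parts. First, immersed Whitney disks are used to build a common {\it geometric dual} for the surfaces, that is, an embedded sphere of square zero meeting each of them transversely in one point. Then the isotopy is supplied by Gabai's light bulb theorem \cite[Theorems 1.2 and 9.7]{gabai}, which carries most of the weight. Gabai treats spheres by shadowing a regular homotopy with tubed surfaces and reducing these to a normal form, and then deduces the case of higher genus. Schneiderman and Teichner \cite{st} reproved and extended the result for spheres, by comparing systems of Whitney disks and also by simplifying a concordance. Kosanovi\'c and Teichner \cite{kt} treat disks using embedding spaces and the work of Dax.

This note simplifies both parts. The common dual need not be built by hand: each surface gets its own dual, and these two spheres already share a dual, namely the fiber of the new summand. The required case of the light bulb theorem is then proved directly, in all genera at once. The two surfaces are obtained by compressing a single surface, and in the presence of a dual {\it the result of a compression does not depend on the disk}. The argument uses no Whitney moves and no regular homotopy between the surfaces.

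The tools are borrowed. The construction of a single dual, including the choice of parity, follows \cite{akmrs} and rests on Norman's trick \cite{norman}. Lemma~\ref{L:common} is the stable equivalence theorem of Baykur and Sunukjian \cite{bs}, due to Hosokawa and Kawauchi \cite{hk} in $S^4$, with its proof adapted to respect a dual sphere. The closest precedent for Lemma~\ref{L:unique} is \cite{st}, where the isotopy between surgeries on dual caps \cite[\S2.3]{fq} is used to compare Whitney moves. Its proof also uses Casson's finger moves \cite{casson}, and compressing disks made from a dual sphere as in \cite[\S9]{gabai}. What appears to be new is the direct proof of Lemma~\ref{L:unique}, its use to cancel the tubes of \cite{bs}, and the double application in Section~\ref{S:two}.

\section{Two light bulbs are enough}\label{S:two}

Everything is smooth, and corners are rounded without comment. Surfaces are connected, and are embedded unless called immersed. The $4$-manifolds need not be compact, so any boundary may be deleted.

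\begin{theorem*}[\cite{akmrs}]
Let $F_0$ and $F_1$ be closed oriented surfaces of equal genus in a simply-connected $4$-manifold $X$, both representing $\alpha\in H_2(X)$, with $\pi_1(X-F_0)=\pi_1(X-F_1)=1$. Put $W=\sss$ if $\alpha$ is ordinary and $W=\sts$ if $\alpha$ is characteristic, and form $Y=X\cs W$ using a ball disjoint from $F_0\cup F_1$. Then $F_0$ and $F_1$ are smoothly isotopic in $Y$.
\end{theorem*}

This will be deduced from the following case of Gabai's theorem, which is proved in Section~\ref{S:compress}.

\begin{proposition*}
Let $G$ be a sphere of square zero in a $4$-manifold $Y$, with $Y-G$ simply-connected. Then any two homologous closed oriented surfaces of equal genus having $G$ as a geometric dual are ambiently isotopic.
\end{proposition*}

\begin{proof}[Proof of the theorem]
Let $T$ be a fiber of $W$, and let $S$ be a section, of square $0$ in the ordinary case and $1$ in the characteristic case. The plan is to find homologous geometric duals $G_0$ for $F_0$ and $G_1$ for $F_1$, each meeting $T$ once.

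A meridian of $F_i$ is null-homotopic in $X-F_i$, so some immersed sphere meets $F_i$ transversely in one point. In fact every class $\beta$ with $\beta\cdot\alpha=1$ contains such a sphere, because the classes orthogonal to $\alpha$ come from $H_2(X-F_i)=\pi_2(X-F_i)$. These classes $\beta$ generate $H_2(X)$, and squaring is additive mod $2$, so they all have odd square if and only if $\alpha$ is characteristic. In either case one can therefore fix $\beta$ with $\beta\cdot\beta+S\cdot S$ even, and then $k$ so that $\beta+S+kT$ has square zero.

For $i=0,1$, take an immersed sphere in the class $\beta$ meeting $F_i$ once, and tube it to $S$. Remove its double points by Norman's trick: tube one sheet, along an arc in the other sheet, into a parallel copy of $T$. This gives an embedded sphere whose class is $\beta+S$ plus a multiple of $T$. Change the multiple to $k$ by adding suitably oriented parallel copies of $T$ and smoothing the one intersection point on each. The resulting sphere $G_i$ has square zero, and meets each of $F_i$ and $T$ transversely in one point.

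Since $T$ and $G_1$ meet once, each provides a null-homotopy of the meridian of the other, so $Y-T$ and $Y-G_1$ are simply-connected. The proposition, applied with the dual $T$, gives an ambient isotopy carrying $G_0$ to $G_1$. It carries $F_0$ to a surface with geometric dual $G_1$. The proposition, applied with the dual $G_1$, shows that this surface is isotopic to $F_1$.
\end{proof}

\section{All compressions agree}\label{S:compress}

Fix $G\subset Y$ as in the proposition, and orient both. A {\it $G$-surface} is a closed oriented surface meeting $G$ transversely in a single, positive point. Write $F\approx F'$ if $F$ and $F'$ are isotopic through $G$-surfaces. Such an isotopy extends to an ambient isotopy preserving $G$.

A {\it compressing disk} for a $G$-surface $F$ is a disk $D\subset Y-G$ that meets $F$ normally and exactly along $\del D$, where $\del D$ is nonseparating in $F$. It is also required to be {\it framed}, meaning that the normal vector field of $\del D$ in $F$ extends to a nowhere zero normal field on $D$. Thus $D$ thickens to a copy of $D\times I$ meeting $F$ in $\del D\times I$. Replacing this annulus by $D\times\del I$ gives the {\it compression} $F/D$, a $G$-surface whose genus is smaller by one.

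\begin{lemma}\label{L:common}
For any homologous $G$-surfaces $F_0$ and $F_1$, there is a $G$-surface $F$ from which each of them is obtained, up to $\approx$, by a sequence of compressions.
\end{lemma}

\begin{lemma}\label{L:unique}
If $D$ and $D'$ are compressing disks for a $G$-surface $F$, then $F/D\approx F/D'$.
\end{lemma}

The proposition follows at once. When $F_0$ and $F_1$ have equal genus, the two sequences in Lemma~\ref{L:common} have equal length. By Lemma~\ref{L:unique} and induction they agree up to $\approx$ at every stage, so $F_0\approx F_1$.

\begin{proof}[Proof of Lemma~\ref{L:common}]
The surface $F$ will be a Heegaard surface in a cobordism from $F_0$ to $F_1$. Perturb these surfaces to meet transversely in a finite set $B$ disjoint from $G$. Being homologous, they are the zero sets of sections $s_0$ and $s_1$ of one complex line bundle, both transverse to zero, and equal outside a compact set. Choose $\lambda\ne1$ in $S^1$ that is a regular value of the phase of $s_0/s_1$, both on $Y-(F_0\cup F_1)$ and on $G-(F_0\cup F_1)$. Then
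\[
M=\{(y,t)\in Y\times[0,1] \ : \ (1-t)\,s_0(y)=t\lambda\, s_1(y)\}
\]
is a compact oriented $3$-manifold with boundary $F_0\sqcup F_1$. Projection to $Y$ crushes each arc of $B\times[0,1]$ and embeds the rest of $M$, which will be identified with its image. Near a point of $B$ the pair $(s_0,s_1)$ gives coordinates on $Y$, in which the levels of $t$ project to linear planes.

Now $M$ meets $G$ transversely, in an arc $c$ from $F_0$ to $F_1$ together with some circles. Each circle bounds a disk $\Delta$ in $G-c$. Remove the circles, innermost first, by replacing $\del\Delta\times D^2\subset M$ with $\Delta\times\del D^2$ in a thin tubular neighborhood $G\times D^2$. Then discard any closed components, so that $M$ is connected.

Choose product neighborhoods $D^2\times[0,1]$ in $M$ of $c$ and of the arcs of $B\times[0,1]$, using the levels of $t$ for the latter. The rest of $M$ is a connected cobordism with product sides and nonempty ends, so it has a handle decomposition with only $1$-handles followed by $2$-handles. Let $F$ be the level of $M$ between the two kinds of handles. It projects to a $G$-surface, since it is a linear plane near each point of $B$ and crosses $c$ once.

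The cocores of the $1$-handles are disjoint compressing disks for $F$, framed by their normals in $M$. Compressing along all of them gives the inner boundary of a collar of $F_0$ in $M$, and the levels of this collar project to an isotopy of $G$-surfaces ending at $F_0$. In the same way the cores of the $2$-handles lead to $F_1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:unique}]
Call two compressing disks {\it complementary} if they meet in only one point, at which their boundaries cross transversely in $F$ and the disks leave $F$ in opposite directions. The plan is to pass from $D$ to $D'$ through complementary pairs.

\smallskip
\noindent{\bf 1)} {\it If $D$ and $E$ are complementary, then $F/D\approx F/E$.}

A neighborhood of $\del D\cup\del E$ in $F$ is a punctured torus $P$. Thicken $P$ along a normal field that points into $E$ along $\del E$ and away from $D$ along $\del D$. The thickened disks are $2$-handles attached to opposite sides of $P\times[-1,1]$ along curves that cross once in $P$. The union is therefore a $3$-ball in $Y-G$, meeting $F$ exactly in $P$. Each of the two compressions replaces $P$ by a properly embedded disk in this ball with boundary $\del P$, and two such disks are isotopic rel boundary.

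\smallskip
\noindent{\bf 2)} {\it Suppose that $\del D$ and $\del D'$ cobound an annulus $A\subset F-G$, and that $b\subset F-G$ is a simple closed curve crossing $A$ in one spanning arc. Then $b$ bounds a compressing disk $E$ with $F/D\approx F/E\approx F/D'$.}

Make $D$ and $D'$ transverse, so that $K=D\cup A\cup D'$ is an immersed sphere. Since $Y-G$ is simply-connected, the group $\pi=\pi_1(Y-(G\cup K))$ is generated by the oriented meridians of $K$, which are all conjugate. Push $b$ off $F$ to a curve $b'$, along a normal field that points away from $D$ at $b\cap\del D$ and away from $D'$ at $b\cap\del D'$. Adding a full turn to this field over the arc $b\cap A$ multiplies $b'$ by a meridian or its inverse. So the field can be chosen to make $b'$ vanish in the abelianization of $\pi$. Then $b'$ is a finite product of commutators $[\mu,\mu']$ of meridians. Let $C$ be the thin annulus between $b$ and $b'$.

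Each of these commutators can be killed by a finger move, as in \cite{casson}. Slide $\mu$ and $\mu'$ along $K$ until they link $D$ and $D'$ respectively. Their paths to the base point then combine to give an arc from $D$ to $D'$. By general position the arcs so obtained are disjointly embedded, with interiors missing $F\cup G\cup K\cup C$, and deleting them does not change $\pi$. Push a finger of $D$ along each arc and through $D'$. The linking torus of a new double point shows that $\mu$ and $\mu'$ now commute. Thus $b'$ becomes null-homotopic in $Y-(G\cup K)$. Since $D$ has only moved through compressing disks, $F/D$ is unchanged up to $\approx$.

Join $C$ to a null-homotopy of $b'$ and perturb. This gives an immersed disk $E$ bounded by $b$, whose interior misses $G\cup K\cup b$ and is transverse to $F$. Improve it by three standard moves (see \cite[Chapters 1--2]{fq}), all performed away from $G\cup K$.
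\begin{itemize}
\item Remove each double point of $E$ by pushing one sheet along an arc in the other sheet and off the edge, at a point of $b-A$. This adds two intersections with $F$.
\item Make $E$ framed by boundary twisting along $b-A$. Each twist changes the relative normal Euler number by $\pm1$, as desired, keeps $E$ embedded, and adds one intersection with $F$.
\item Remove all interior intersections with $F$ by tubing $E$ into distinct parallel copies of $G$, along disjoint arcs in $F-(A\cup b)$. The arcs exist because $F-(A\cup b)$ is connected: a neighborhood of $A\cup b$ has a single boundary circle. Since $G$ has square zero and misses $E$, the disk stays embedded and framed.
\end{itemize}
Now $E$ is a compressing disk complementary to both $D$ and $D'$, and 1) applies.

\smallskip
\noindent{\bf 3)} {\it The general case.}

If $\del D$ and $\del D'$ are isotopic in $F-G$, move $D$ by an ambient isotopy preserving $F$ and $G$ so that they cobound an annulus. A curve $b$ as in 2) exists because $\del D$ is nonseparating. Hence $F/D$ depends, up to $\approx$, only on the isotopy class of $\del D$ in $F-G$.

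Next, applying 2) to $D$ and a parallel copy of $D$ shows that every simple closed curve in $F-G$ crossing $\del D$ once bounds a compressing disk $E$ with $F/E\approx F/D$. But any two nonseparating simple closed curves in the once-punctured surface $F-G$ are joined, up to isotopy, by a finite sequence of such curves in which each crosses the next exactly once. This is \cite[Lemma 4.5]{fm} in genus at least two, and the Euclidean algorithm in genus one. Following such a sequence from $\del D$ to $\del D'$ gives $F/D\approx F/D'$.
\end{proof}

\begin{remark*}
Apart from orienting $Y$, the hypothesis $\pi_1(Y-G)=1$ is used only in step 2). The argument does not recover the light bulb theorems of \cite{gabai,st,kt} for other fundamental groups, which the theorem does not need.
\end{remark*}

\begin{thebibliography}{99}

\bibitem{akmr} D.~Auckly, H.~J.~Kim, P.~Melvin and D.~Ruberman, {\it Stable isotopy in four dimensions}, J. Lond. Math. Soc. (2) {\bf 91} (2015), 439--463.

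\bibitem{akmrs} D.~Auckly, H.~J.~Kim, P.~Melvin, D.~Ruberman and H.~Schwartz, {\it Isotopy of surfaces in $4$-manifolds after a single stabilization}, Adv. Math. {\bf 341} (2019), 609--615.

\bibitem{bs} R.~\.I.~Baykur and N.~Sunukjian, {\it Knotted surfaces in $4$-manifolds and stabilizations}, J. Topol. {\bf 9} (2016), 215--231.

\bibitem{casson} A.~Casson, {\it Three lectures on new infinite constructions in $4$-dimensional manifolds}, in \`A la recherche de la topologie perdue, Progr. Math. {\bf 62}, Birkh\"auser, 1986, 201--244.

\bibitem{fm} B.~Farb and D.~Margalit, {\it A primer on mapping class groups}, Princeton Math. Series {\bf 49}, Princeton Univ. Press, 2012.

\bibitem{fq} M.~Freedman and F.~Quinn, {\it Topology of $4$-manifolds}, Princeton Math. Series {\bf 39}, Princeton Univ. Press, 1990.

\bibitem{gabai} D.~Gabai, {\it The $4$-dimensional light bulb theorem}, J. Amer. Math. Soc. {\bf 33} (2020), 609--652.

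\bibitem{hk} F.~Hosokawa and A.~Kawauchi, {\it Proposals for unknotted surfaces in four-spaces}, Osaka J. Math. {\bf 16} (1979), 233--248.

\bibitem{kt} D.~Kosanovi\'c and P.~Teichner, {\it A new approach to light bulb tricks: disks in $4$-manifolds}, Duke Math. J. {\bf 173} (2024), 673--721.

\bibitem{norman} R.~A.~Norman, {\it Dehn's lemma for certain $4$-manifolds}, Invent. Math. {\bf 7} (1969), 143--147.

\bibitem{st} R.~Schneiderman and P.~Teichner, {\it Homotopy versus isotopy: spheres with duals in $4$-manifolds}, Duke Math. J. {\bf 171} (2022), 273--325.

\end{thebibliography}

\end{document}
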